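\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ei}{\mathtt{ei}}
\newcommand{\es}{\mathtt{es}}
\newcommand{\En}{\mathcal E}
\newcommand{\mb}{\overline m}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathrm P}

\title{Polynomial distance of F-KPP and PAM fronts\\ in a planar random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
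In a one-dimensional random medium, the front of the F-KPP equation stays within logarithmic distance of the front of its linearization, the parabolic Anderson model. We show that this theorem of Drewitz and Schmitz fails in the plane, for bounded media of finite range. At generic curved points of the limiting front where the linear growth rate varies with the direction, the distance of the two fronts has the same exponent as the fluctuations of the linear front. This exponent is at least $1/5$, and almost surely the distance exceeds $t^{1/5-o(1)}$ at arbitrarily large times. We verify the hypothesis for all weakly disordered isotropic media with a constant wind, and for certain anisotropic media without wind.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The classical F-KPP equation}

The equation $w_t=\frac12\Delta w+w(1-w)$ of Fisher \cite{Fi} and Kolmogorov, Petrovskii and Piskunov \cite{KPP} is the basic example of a pulled front, that is, a front whose motion is dictated by the linearized equation $u_t=\frac12\Delta u+u$. For compactly supported initial data in $\R^d$, Bramson \cite{Br} and G\"artner \cite{Ga} showed that the level set $\{w=1/2\}$ lies at distance
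\[
m(t)=\sqrt2\,t-\frac{d+2}{2\sqrt2}\ln t+O(1)
\]
from the origin. The level set $\{u=1/2\}$ lies at distance $\mb(t)=\sqrt2\,t-\frac{d}{2\sqrt2}\ln t+O(1)$. So in every dimension
\begin{equation}\label{eq:hom}
\mb(t)-m(t)=O(\ln t).
\end{equation}
The delay remains logarithmic in periodic media, see \cite{HNRR} for $d=1$ and \cite{Sh} for $d\ge2$.

\subsection{The randomized equations in the plane}

Drewitz and Schmitz \cite{DS} proved \eqref{eq:hom} for random media on the line, under a ballisticity condition. There both fronts fluctuate on the scale $\sqrt t$. Hence the linear equation determines the non-linear front far more accurately than the size of its fluctuations, and limit theorems pass from one front to the other. We ask whether this principle survives in two dimensions.

Let $\xi$ be a positive random field on $\R^2$, and let $b\in\R^2$ be a constant wind, possibly zero. Consider
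\begin{equation}\label{eq:KPP}\tag{F-KPP}
w_t=\tfrac12\Delta w-b\cdot\nabla w+\xi(x)F(w),\qquad w(0,\cdot)=w_0,
\end{equation}
and the parabolic Anderson model
\begin{equation}\label{eq:PAM}\tag{PAM}
u_t=\tfrac12\Delta u-b\cdot\nabla u+\xi(x)u,\qquad u(0,\cdot)=w_0 .
\end{equation}
Their fronts in the direction of a unit vector $e$ are
\[
m(t,e):=\sup\{r\ge0:w(t,re)\ge1/2\},\qquad \mb(t,e):=\sup\{r\ge0:u(t,re)\ge1/2\},
\]
where $\sup\emptyset:=0$.

\subsection{Summary of results}

Under the assumptions below we prove the following.
\begin{enumerate}
\item In generic curved directions the linear front has a fluctuation exponent $\chi\ge1/5$; see Theorem~\ref{th:lin}.
\item Near generic curved directions at which the linear growth rate varies, the expected distance $\mb-m$ has the same exponent $\chi$; see Theorem~\ref{th:exp}.
\item If such directions form a set of positive measure, then almost surely $\sup_e(\mb(t,e)-m(t,e))\ge t^{1/5-o(1)}$ along a sequence of times; see Theorem~\ref{th:as}.
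\end{enumerate}
Proposition~\ref{pr:ani} provides media to which these statements apply with no unproved hypothesis.

\subsection{Further notation}

The initial condition $w_0:\R^2\to[0,1]$ is continuous, compactly supported and not identically zero. The non-linearity satisfies
\begin{equation}\label{eq:SC}\tag{SC}
F\in C^1([0,1]),\quad F(0)=F(1)=0,\quad F>0\text{ on }(0,1),\quad w-Cw^2\le F(w)\le w .
\end{equation}
Thus $w\le\min(u,1)$, and $0\le m\le\mb\le Ct$ for $t\ge1$.

Let $\omega$ be a Poisson process on $\R^2\times\mathcal M$, where $\mathcal M$ is a Polish space of marks. Its intensity $\nu$ is the product of Lebesgue measure and a finite measure. The medium $\xi$ is a measurable, translation covariant function of $\omega$. Our standing assumptions are as follows.
\begin{description}
\item[(BDD)] The field $\xi$ is uniformly Lipschitz and $0<\ei\le\xi\le\es<\infty$, where $\es$ is the essential supremum. Moreover $|b|^2<2\,\ei$.
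\item[(LOC)] The value $\xi(x)$ depends only on the points of $\omega$ within a fixed distance $R_0$ of $x$.
\item[(SYM)] The fields $\xi(\cdot)$ and $\xi(-\,\cdot)$ have the same law.
\item[(MON)] Let $\mathcal D_y\xi$ be the change of $\xi$ when the point $y$ is added to $\omega$. There is $\mathcal M_0\subset\mathcal M$ such that $\mathcal D_y\xi\ge0$ for $y\in\R^2\times\mathcal M_0$. For each $k$ there is $c_k>0$ such that
\[
g(x):=\int_{\R^2\times\mathcal M_0}\mathcal D_y\xi(x)\,\nu(dy)\ge c_k
\]
whenever $\omega$ has at most $k$ points within distance $R_0$ of $x$.
\end{description}
For an example, take an unmarked Poisson process and let $n(x)$ count its points within distance $1$ of $x$. With a radial mollifier $\varphi$, put
\begin{equation}\label{eq:example}
\xi^\circ:=\varphi*(1-2^{-n(\cdot)}).
\end{equation}
Then $\ei+(\es-\ei)\xi^\circ$ satisfies the assumptions whenever $|b|^2/2<\ei<\es$.

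\subsection{The linearized equation}

Let $p(t,x,y)$ be the heat kernel of $\frac12\Delta+\xi$. For $\lambda>\es$ let $G_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt$, and let $\alpha_\lambda(x):=-\lim_n n^{-1}\ln G_\lambda(0,nx)$ be the deterministic Lyapunov norm \cite{Sz,AC}. Set
\begin{equation}\label{eq:I}
I(v):=\sup_{\lambda>\es}\big(\alpha_\lambda(v)-\lambda\big),\qquad
\Lambda(v):=b\cdot v-\tfrac12|b|^2-I(v),\qquad \Gamma:=\{\Lambda=0\}.
\end{equation}
The function $I$ is convex, and comparison with constant media gives
\begin{equation}\label{eq:Ibd}
\tfrac12|v|^2-\es\le I(v)\le\tfrac12|v|^2-\ei .
\end{equation}
So $\Gamma$ bounds a convex body with the origin in its interior.

We call $v\ne0$ \emph{curved} if $I$ has a second order Taylor expansion at $v$ with positive definite Hessian $H(v)$. For such $v$ the supremum in \eqref{eq:I} is attained at
\[
\lambda(v):=v\cdot\nabla I(v)-I(v)>\es,
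\]
and $\Lambda(v)$ is the Lyapunov exponent $\lim t^{-1}\ln u(t,tv)$; see Lemma~\ref{le:apriori}. In particular, curved velocities satisfy the analogue of the ballisticity condition (VEL) of \cite{DS}. We write $e_v:=v/|v|$ and define the fluctuation exponent
\[
\chi(v):=\limsup_{t\to\infty}\frac{\ln\big(1+\E|\ln u(t,tv)-t\Lambda(v)|\big)}{\ln t}.
\]
It accounts for both the random and the non-random fluctuations.

We have to discard a null set of curved velocities. The remaining ones are called \emph{regular}; see Definition~\ref{de:reg}.

\begin{theorem}\label{th:lin}
Lebesgue almost every curved velocity is regular. If $v$ is regular, then $1/5\le\chi(v)\le7/8$, and for all $\kappa>\chi(v)$ and $k\in\mathbb N$,
\[
\p\big(|\ln u(t,tv)-t\Lambda(v)|>t^\kappa\big)=O(t^{-k}).
\]
If moreover $v\in\Gamma$, then
\[
\chi(v)=\limsup_{t\to\infty}\frac{\ln\big(1+\E\big|\mb(t,e_v)-|v|t\big|\big)}{\ln t}.
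\]
\end{theorem}

\subsection{The non-linear equation}

When the front passes a point in the direction of $v\in\Gamma$, the solution there grows at the rate $\lambda(v)-|b|^2/2$. The gradient of $\lambda$ at $v$ is $H(v)v$. We call a curved $v\in\Gamma$ \emph{oblique} if this rate has non-zero derivative along $\Gamma$, that is, if
\[
H(v)v\ \text{ and }\ \nabla\Lambda(v)\ \text{ are linearly independent.}
\]
Let $\Gamma_0$ be the set of regular oblique points of $\Gamma$. The main result identifies the exponent of the distance of the fronts.

\begin{theorem}\label{th:exp}
For almost every $v\in\Gamma_0$ with respect to arc length, and every $\eps\in(0,1/100)$, we have, with $\chi=\chi(v)$,
\[
\chi\le\limsup_{t\to\infty}\frac1{\ln t}\,\ln\sup_{|e-e_v|\le t^{(\chi-1)/2+\eps}}\E\big[\mb(t,e)-m(t,e)\big]\le\chi+2\eps .
\]
\end{theorem}

The directions in the supremum cover a piece of the front of length about $t^{(1+\chi)/2}$, which is its expected correlation length. For the almost sure statement we assume that
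\begin{equation}\label{eq:ANI}\tag{ANI}
\Gamma_0\text{ has positive length.}
\end{equation}

\begin{theorem}\label{th:as}
Under \eqref{eq:ANI}, almost surely,
\[
\limsup_{t\to\infty}\frac{\ln\sup_{e}\big(\mb(t,e)-m(t,e)\big)}{\ln t}\ \ge\ \operatorname*{ess\,sup}_{v\in\Gamma_0}\chi(v)\ \ge\ \frac15 .
\]
\end{theorem}

\begin{proposition}\label{pr:ani}
\begin{enumerate}[(a)]
\item If the law of $\xi$ is rotation invariant and $5(\es-\ei)\le|b|^2$, then \eqref{eq:ANI} holds.
\item There are media satisfying the standing assumptions and \eqref{eq:ANI} with $b=0$.
\end{enumerate}
\end{proposition}

By (a), the distance is polynomial for arbitrarily weak disorder and wind, for instance in the medium built from \eqref{eq:example}. By (b), the bound \eqref{eq:hom} fails in the plane for the equation of \cite{DS} itself.

\subsection{Discussion and previous results}

The speed of fronts in random media goes back to Freidlin and G\"artner, see \cite{Fr}. On the line, logarithmic distance and invariance principles were proved in \cite{CD} for the lattice and in \cite{DS} for the continuum. The width of the front and tightness for the associated branching Brownian motion are treated in \cite{CDS,CDO}. Deterministic one-dimensional media with polynomially wide fronts are constructed in \cite{DHH}. We know of no earlier polynomial lower bound on $\mb-m$ in the ballistic regime of a finite range random medium.

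The heuristic reason for Theorem~\ref{th:exp} is the following. Since $w\le1$, the non-linear equation cannot profit from paths which spend time far behind the front. This constraint underlies \cite{Br,Ga} and Freidlin's condition (N) in \cite{Fr}. A path contributing to $u$ has one value of $\lambda$ along its whole length, because the medium does not depend on time. Its direction, however, fluctuates. At an oblique velocity a change of direction by $\theta$ makes the path drift relative to the front at a rate of order $\theta$, and preventing this costs $t\theta^2$. Superdiffusive wandering makes the cost polynomial. The Kardar--Parisi--Zhang prediction is $\theta=t^{-1/3}$ and $\chi=1/3$.

This computation is not a proof, since the random error in it is as large as the effect. We argue by contradiction instead. If the fronts were close, nearly optimal paths could be confined to a thin space-time slab around the front. Confined paths with different values of $\lambda$ cannot meet in space. Obliqueness supplies many such values in a narrow sector, and so there would be more disjoint cheap crossings of one box than the van den Berg--Kesten--Reimer inequality allows.

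Several tools are adapted from first passage percolation and polymers. The number $1/5$ comes from the variance argument of Newman and Piza \cite{NP} and W\"uthrich \cite{Wu}; the latter obtained it for crossing Brownian motion in isotropic Poissonian potentials. Concentration on the scale of the unknown fluctuations has been studied for rotation invariant models by Alexander \cite{Al} and by Basu, Sidoravicius and Sly \cite{BSS}. We need less precision, and replace rotation invariance by a density argument. Lemma~\ref{le:mod} is a version of Newman's straightness argument \cite{Ne}. Counting disjoint crossings with the BK inequality is an idea from \cite{BHS,BGHH}.

Several questions remain open. Our lower bounds hold along sequences of times, and we do not determine $\chi$. We expect \eqref{eq:ANI} for typical anisotropic media in the ballistic regime, but too little is known about the curvature of $I$ to prove this. For isotropic media without wind no velocity is oblique, and our lower bounds do not apply.

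\subsection{Notational conventions}

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the model and on the velocity and exponent under consideration. Numbered constants are fixed within a proof. Events $E_t$ hold \emph{with overwhelming probability} (w.o.p.) if $\p(E_t^c)=O(t^{-k})$ for every $k$. Scale parameters are always assumed to be large.

\section{Some technical tools}

\subsection{The heat kernel}

A \emph{pair} $(z,z')$ consists of space-time points $z=(t,x)$ and $z'=(t',x')$ with \emph{duration} $t'-t\ge1$. Its \emph{speed} is $\mathsf s=|x'-x|/(t'-t)$. We put
\[
A(z,z'):=-\ln p(t'-t,x,x'),
\]
write $0$ for $(0,0)$, and write $z+r$ for $(t+r,x)$ when $r\in\R$. The \emph{path measure} of the pair is the law of the Brownian bridge $B$ from $z$ to $z'$, reweighted by $\exp\int\xi(B_s)\,ds$. For an open set $D\subset\R^2$, let $p^D\le p$ be the kernel killed on leaving $D$. It depends only on $\xi|_D$. The parabolic Harnack inequality gives
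\begin{equation}\label{eq:harnack}
p^D(t,x,y)\le Cp^D(t+1,x,y')\quad\text{if }t\ge1,\ |y-y'|\le1,\ \operatorname{dist}(y,D^c)\ge3 .
\end{equation}

The next two lemmas hold for every realization of the medium. They are proved in the Appendix.

\begin{lemma}\label{le:kernel}
Let $(z,z')$ have duration $t$ and speed $\mathsf s$.
\begin{enumerate}[(a)]
\item $|A(z,z')-\mathsf s^2t/2|\le Ct$.
\item $|\partial_tA|\le C(1+\mathsf s^2)$ and $\partial_t^2A\le C(1+\mathsf s^2)/t$.
\item Moving $x$ or $x'$ by at most $1$ changes $A$ by at most $C(1+\mathsf s^2)$.
\item $e^{-\lambda t}p(t,x,x')\le CG_\lambda(x,x')$ locally uniformly in $\lambda$, and $\alpha_\lambda(x)$ is concave in $\sqrt\lambda$.
\end{enumerate}
\end{lemma}

We call $y$ \emph{$\eta$-optimal} for $(z,z')$ if $A(z,y)+A(y,z')\le A(z,z')+\eta$.

\begin{lemma}\label{le:split}
For each speed bound $V$ there is $C$ with the following properties.
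\begin{enumerate}[(a)]
\item (Triangle inequality.) If $(z,y)$ and $(y,z')$ have speed at most $V$, then $A(z,z')\le A(z,y)+A(y,z')+C$.
\item (Splitting.) If $(z,z')$ has duration $t$ and speed at most $V$, then there is a $C\ln t$-optimal point at every intermediate time at distance at least $1$ from both ends.
\end{enumerate}
\end{lemma}

The kernel of \eqref{eq:PAM} is $e^{b\cdot(x'-x)-|b|^2t/2}p(t,x,x')$. By Lemma~\ref{le:kernel}(c), for $t\ge1$,
\begin{equation}\label{eq:lnu}
\ln u(t,x)=b\cdot x-\tfrac12|b|^2t-A(0,(t,x))+O(1+|x|^2/t^2).
\end{equation}

\subsection{Three probabilistic inequalities}

The first is a consequence of \cite[Theorem~1]{AC}. As $|x|\to\infty$,
\begin{equation}\label{eq:AC}
|\ln G_\lambda(0,x)+\alpha_\lambda(x)|\le|x|^{3/4}\quad\text{w.o.p., locally uniformly in }\lambda>\es .
\end{equation}
That theorem is applied, after rescaling, to the Hamiltonian $\frac12|p|^2+\xi-\es$. It concerns the function $-\ln E_x[\exp\int_0^{\sigma}(\xi(B_s)-\lambda)\,ds]$, where $\sigma$ is the hitting time of the unit ball. By the strong Markov property this differs from $-\ln G_\lambda(0,x)$ by $O(1)$.

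The second is the van den Berg--Kesten--Reimer inequality for finite products of standard Borel probability spaces \cite{AGH}. Let $\mathcal B$ be an event depending on $\omega$ in finitely many unit squares. A set of squares \emph{certifies} $\mathcal B$ if every configuration agreeing with $\omega$ there lies in $\mathcal B$. Then
\begin{equation}\label{eq:BKR}
\p(\text{there are $n$ disjoint sets of squares, each certifying }\mathcal B)\le\p(\mathcal B)^n .
\end{equation}

The third keeps only the first term of the Fock space representation \cite[Chapter~18]{LP}. For square integrable $Z=Z(\omega)$,
\begin{equation}\label{eq:var}
\operatorname{Var}Z\ge\int(\E\,\mathcal D_yZ)^2\,\nu(dy).
\end{equation}

\section{Fluctuation and perturbation results for the PAM}

Fix a curved velocity $v$. The \emph{deviation} of $z=(t,x)$ is $\zeta(z):=x-tv$. Let $\ell_v(t,x):=\nabla I(v)\cdot x-\lambda(v)t$ be the tangent plane of $tI(x/t)$ along the ray $x=tv$, and put $\|y\|^2:=\frac12y\cdot H(v)y$. The \emph{cost} and the \emph{energy} of a pair are
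\[
X(z,z')=X_v(z,z'):=A(z,z')-\ell_v(z'-z),\qquad \En(z,z'):=\frac{\|\zeta(z')-\zeta(z)\|^2}{t'-t}.
\]
We abbreviate $X(t,\zeta):=X(0,(t,tv+\zeta))$, and define $X^D\ge X$ using $p^D$. Since $\ell_v$ is linear, Lemma~\ref{le:split} and the notion of optimality are unchanged if $A$ is replaced by $X$. By \eqref{eq:lnu},
\begin{equation}\label{eq:axis}
\ln u(t,tv)-t\Lambda(v)=-X(t,0)+O(1).
\end{equation}
Convexity, \eqref{eq:Ibd} and Lemma~\ref{le:kernel}(a) give, for all $v'$ and all pairs of duration $t$,
\begin{equation}\label{eq:det}
I(v')-\ell_v(1,v')\ge c|v'-v|^2,\qquad c\En-Ct\le X\le C(\En+t).
\end{equation}

\subsection{Regular velocities}

We say that $v$ has property $\PP(\kappa)$ if, w.o.p.\ as $t\to\infty$ along the integers,
\[
X_v(t,0)\le t^\kappa\qquad\text{and}\qquad\inf_{\zeta\in\R^2}X_v(t,\zeta)\ge-t^\kappa .
\]
By Lemma~\ref{le:kernel} and \eqref{eq:det}, these bounds extend to real $t$ with $2t^\kappa$ in place of $t^\kappa$.

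\begin{lemma}\label{le:apriori}
If $v$ is curved, then the supremum in \eqref{eq:I} is attained at $\lambda(v)>\es$, and $\PP(\kappa)$ holds for all $\kappa>7/8$. Moreover
\begin{equation}\label{eq:mean}
\E X(t,\zeta)\ge c|\zeta|^2/t-C\qquad\text{for }|\zeta|\le t .
\end{equation}
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\alpha_\lambda(v)$ is concave, increasing and $O(\sqrt\lambda)$. If the supremum in \eqref{eq:I} were only approached as $\lambda\downarrow\es$, then $I$ would be affine on the segment $[0,v]$, which is impossible at a curved point. So it is attained at some $\lambda>\es$. The convex function $\alpha_\lambda-\lambda$ touches $I$ from below at $v$. Hence $\alpha_\lambda(x)\ge\nabla I(v)\cdot x$, with equality at $x=v$, and $\lambda=\lambda(v)$.

Lemma~\ref{le:kernel}(c,d), \eqref{eq:AC} and a union bound give $X(0,(t,x))\ge-Ct^{3/4}$ for all $\sqrt t\le|x|\le Ct$, w.o.p. For smaller $|x|$ this follows from $A\ge-\es\,t$, and for larger $|x|$ from \eqref{eq:det}.

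For the upper bound, Legendre inversion and \eqref{eq:det} give, for small $|\sigma|$,
\[
\alpha_{\lambda+\sigma}(v)=\inf_{s>0}\big((\lambda+\sigma)s+sI(v/s)\big)\ge\alpha_\lambda(v)+\sigma-C\sigma^2 .
\]
Take $\sigma=t^{-1/8}$ and $r=C_1t^{7/8}$. By \eqref{eq:AC}, w.o.p.,
\begin{align*}
\int_{|s-t|>r}e^{-\lambda s}p(s,0,tv)\,ds
&\le e^{-\sigma(t+r)}G_{\lambda-\sigma}(0,tv)+e^{\sigma(t-r)}G_{\lambda+\sigma}(0,tv)\\
&\le e^{-\sigma r+Ct^{3/4}}G_\lambda(0,tv).
\end{align*}
For large $C_1$ this is at most $G_\lambda(0,tv)/2$. So some $s$ with $|s-t|\le r$ has $X(0,(s,tv))\le Ct^{3/4}$. Lemma~\ref{le:kernel}(b) yields $X(t,0)\le Ct^{7/8}$.

Finally, the triangle inequality gives $\E A(0,kz)\le k(\E A(0,z)+C)$ for $z=(t,x)$ of bounded speed. Letting $k\to\infty$ and using Lemma~\ref{le:kernel}(a,d) and \eqref{eq:AC}, we get
\begin{equation}\label{eq:subadd}
\alpha_{\lambda'}(x)\le\E A(0,z)+\lambda't+C\qquad\text{for all }\lambda'>\es .
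\end{equation}
Thus $\E A(0,z)\ge tI(x/t)-C$, and \eqref{eq:mean} follows from \eqref{eq:det}.
\end{proof}

\begin{definition}\label{de:reg}
A curved velocity $v$ is \emph{regular} if the following holds for every rational $\kappa>0$ for which $v$ has $\PP(\kappa)$: the point $v$ is a Lebesgue density point of a bounded measurable set of curved velocities on which $\PP(\kappa)$ holds uniformly.
\end{definition}

By Egorov's theorem, the set of curved velocities with $\PP(\kappa)$ is, up to a null set, a countable union of sets on which it holds uniformly. Hence almost every curved velocity is regular. Regularity does not depend on $b$, and it is unaffected by adding a constant to $\xi$.

Put $\delta:=2^{-42}$. We call the medium \emph{$(\kappa,T)$-typical} if every pair with $|x|\le T^{30}$ and duration $t\in[T^{\kappa/10},T]$ satisfies
\begin{equation}\label{eq:typ}
c\En-t^\kappa\le X\le C\En+t^\kappa,\qquad\text{and}\qquad|X-\En|\le\delta\En+t^\kappa\ \text{ if }\En\le ct .
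\end{equation}
Here $c$ and $C$ are the constants produced by the next lemma.

\begin{lemma}\label{le:typ}
If $v$ is regular and has $\PP(\kappa')$ for some $\kappa'<\kappa$, then the medium is $(\kappa,T)$-typical w.o.p.\ as $T\to\infty$.
\end{lemma}

\begin{proof}
We may take $\kappa'$ rational. Let $\mathcal S$ be the set from Definition~\ref{de:reg}. Pairs of large speed are covered by \eqref{eq:det}. By Lemma~\ref{le:kernel} and a union bound, it suffices to treat one pair $(0,(t,t(v+y)))$, uniformly in bounded $y\ne0$.

Let $\delta_1$ be small, and then let $\theta$ be small. If $|y|\le\theta$, then $\mathcal S$ fills more than half of the ball of radius $\delta_1|y|$ around $v+y$. So this ball contains $v',v''\in\mathcal S$ with midpoint $v+y$. By $\PP(\kappa')$ at $v'$ and $v''$ and the triangle inequality, w.o.p.,
\[
t\,\ell_{v'}(1,v+y)-Ct^{\kappa'}\le A\le\tfrac t2\big(I(v')+I(v'')\big)+Ct^{\kappa'} .
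\]
The gradient of a convex function has a first order expansion wherever the function has a second order one. So both main terms equal $t\ell_v(1,v+y)+t\|y\|^2(1+O(\delta_1))$. This gives \eqref{eq:typ} for $|y|\le\theta$.

If $|y|>\theta$, use the point $v'$ chosen for $y_0=\theta y/|y|$. The affine function $\ell_{v'}(1,\cdot)-\ell_v(1,\cdot)$ is non-positive at $v$ and at least $c\theta^2$ at $v+y_0$. Hence it is at least $c\theta|y|$ at $v+y$, which gives the lower bound. The upper bound follows from \eqref{eq:det}.
\end{proof}

\subsection{Space-time perturbation}

In this subsection $\kappa\le9/10$, $\beta:=19/20$, and the medium is $(\kappa,T)$-typical. The pair $(z,z')$ has $|x|\le T^{20}$, duration $t\in[T^{1/10},T]$ and energy $\En\le t$.

\begin{lemma}\label{le:loc}
With probability at least $1/2$ under the path measure of $(z,z')$, the deviation of the path stays within $C\sqrt{t(\En+t^\kappa)}$ of $\zeta(z)$. In particular, $X^D(z,z')\le X(z,z')+\ln2$ if $D$ contains all such paths.
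\end{lemma}

\begin{proof}
Cut the time interval into pieces of length between $1$ and $2$. At a cutting time the path has density $\exp(X(z,z')-X(z,y)-X(y,z'))$ at $y$. By \eqref{eq:typ}, and \eqref{eq:det} for short durations, this is at most
\[
\exp\big(C(\En+t^\kappa)-c|\zeta(y)-\zeta(z)|^2/t\big).
\]
A union bound controls all cutting times. Given these positions, each piece has bounded density with respect to a Brownian bridge, so Gaussian tails control the remaining times.
\end{proof}

\begin{lemma}\label{le:mod}
Let $y$ be $\eta$-optimal for $(z,z')$, and let $(z,y)$ have duration $s\in[T^{1/10},t/2]$. If $\En+t^\kappa+\eta\le cs$, then
\[
\En(z,y)\le C\big((s/t)^\beta\En+s^\kappa+\eta\big).
\]
The same holds at the other end of the pair.
\end{lemma}

\begin{proof}
Let $\rho=2^{40}$ and $s_k=\rho^ks$, and let $k_0$ be the largest $k$ with $s_k\le t/2$. Put $y_0=y$, and let $y_{k+1}$ split $(y_k,z')$ at time $s_{k+1}$ after $z$. At each stage the costs of the pieces sum to at most $X(z,z')+\eta+C\ln^2T$. By \eqref{eq:typ}, their energies sum to at most $C(\En+t^\kappa+\eta)$. By convexity this also bounds $\En_k:=\En(z,y_k)$. So all speeds stay bounded, and the second part of \eqref{eq:typ} applies.

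By the triangle inequality, $y_k$ is $(\eta+C\ln^2T)$-optimal for $(z,y_{k+1})$. Therefore
\[
\En_k+\En(y_k,y_{k+1})-\En_{k+1}\le3\delta\En_{k+1}+C(s_{k+1}^\kappa+\eta).
\]
With $\theta_k=(\zeta(y_k)-\zeta(z))/s_k$, the left side is at least $s_k\|\theta_k-\theta_{k+1}\|^2$. Since $\En_k=s_k\|\theta_k\|^2$,
\[
\En_k\le(2/\rho+6\delta)\En_{k+1}+C(s_{k+1}^\kappa+\eta),\qquad 2/\rho+6\delta\le\rho^{-\beta}.
\]
Iterate from $k_0$ down to $0$ and use $\kappa<\beta$.
\end{proof}

\begin{lemma}\label{le:cont}
Let $s\in[T^{1/10},t/20]$, $t\le T/2$ and $\En+t^\kappa\le cs$. Suppose that $\tilde z,\tilde z'$ differ from $z,z'$ by at most $s$ in time and at most $s^{(1+\kappa)/2}$ in deviation. Then
\[
|X(\tilde z,\tilde z')-X(z,z')|\le C\big((s/t)^\beta\En+s^\kappa\big).
\]
\end{lemma}

\begin{proof}
Split $(z,z')$ at $y$ and $y'$, at time $3s$ from the two ends. Then $X(y,y')\le X(z,z')+Cs^\kappa$. By Lemma~\ref{le:mod}, the pairs $(\tilde z,y)$ and $(y',\tilde z')$ have energy, and hence cost, at most $C((s/t)^\beta\En+s^\kappa)$. The triangle inequality gives one bound, and exchanging the two pairs gives the other.
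\end{proof}

\subsection{Concentration on the scale of the fluctuations}

\begin{proposition}\label{pr:boot}
A regular velocity $v$ has $\PP(\kappa)$ for every $\kappa>\chi(v)$.
\end{proposition}

\begin{proof}
Let $\kappa_*\le7/8$ be the infimum of all $\kappa>0$ with $\PP(\kappa)$. By \eqref{eq:axis} and \eqref{eq:det}, $\chi(v)\le\kappa_*$. Suppose that $a:=\kappa_*-\chi(v)>0$, and let $\kappa\in(\kappa_*,9/10]$. We prove $\PP(\kappa-a')$ with $a'>0$ depending only on $a$. For $\kappa$ close to $\kappa_*$ this is a contradiction.

Write $Q=t^\kappa$ and $W=t^{(1+\kappa)/2}$. Let $D$ be the $C_2W$-neighbourhood of the segment $[0,tv]$, and put
\[
Y:=\min\{X^D(t,\zeta):\zeta\in\Z^2,\ |\zeta|\le C_1W\},
\]
with $C_1$ and then $C_2$ large. Both $|Y|$ and $|X^D(t,0)|$ are at most $Ct$. In a typical medium, \eqref{eq:typ} and Lemma~\ref{le:loc} give
\begin{equation}\label{eq:Y}
\inf_\zeta X(t,\zeta)\ge-Y_--C,\qquad Y\le X^D(t,0)\le X(t,0)+\ln2 .
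\end{equation}
In particular $\E Y_+\le\E|X^D(t,0)|\le Qt^{-a}$.

\emph{Step 1: the negative part of $Y$.} Starting from $0$, move to the minimizer in $Y$, and then move with velocity $v$ for time $t_1=C_3W$. Repeat this $k=\lfloor t^{10}\rfloor$ times. For large $C_3$, each new translate of $D$ depends on Poisson points in a half-plane not examined before. So the successive minima $Y_1,\dots,Y_k$ are independent copies of $Y$. By $\PP(9/10)$ for the whole journey, the triangle inequality and \eqref{eq:typ}, w.o.p.,
\[
-k\le\sum_iY_i+k(t_1^\kappa+C).
\]
Chebyshev's inequality gives $\E Y\ge-Ct_1^\kappa\ge-CQt^{-a/20}$. Hence $\E Y_-\le Qt^{-a/21}$.

\emph{Step 2: the next scale.} For large $T$ let $k=\lfloor T^\iota\rfloor$, $t=T/k$ and $s=tk^{-2/a}$, where $\iota=\iota(a)>0$ is small. At each time $it$, $0\le i<k$, consider a grid of deviations of mesh $s^{(1+\kappa)/2}$ in the ball of radius $C_4kW$. Call $i$ \emph{bad} if, at some grid point, the translate of $Y_-$ or of $|X^D(t,0)|$ exceeds $Q/k$. By Markov's inequality this has probability at most $Ck^{3+4/a}t^{-a/21}\le k^{-2}$. Since $kW=o(t)$, indices of equal parity are independent. So w.o.p.\ at most $k^{\kappa/2}$ indices are bad and the medium is $(\kappa,T)$-typical.

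On this event the triangle inequality gives $X(T,0)\le Ck^{\kappa/2}Q$. Suppose that $X(T,\zeta)<0$, and split this pair at the times $it$. The energies of the pieces sum to at most $CkQ$, so all deviations are at most $C_4kW$. A piece of negative cost has energy at most $CQ$. By Lemma~\ref{le:cont}, moving its starting point to the grid changes its cost by at most $CQ/k^2$. By \eqref{eq:Y} its cost is at least $-2Q/k$ if its index is not bad. In any case it is at least $-Q$. Thus $X(T,\zeta)\ge-Ck^{\kappa/2}Q$.

Since $k^{\kappa/2}Q\le CT^{\kappa-\iota a/2}$, we have proved $\PP(\kappa-\iota a/3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lin}}

The concentration bound and $\chi(v)\le7/8$ follow from Proposition~\ref{pr:boot}, Lemma~\ref{le:apriori} and \eqref{eq:axis}. Fix $\kappa\in(\chi(v),9/10]$. We show that $\kappa\ge1/5$.

Let $Z=\ln p(t,0,tv)$, so that $\operatorname{Var}Z\le Ct^{2\kappa}$. Let $\langle\cdot\rangle$ denote expectation under the path measure of $(0,(t,tv))$. Let $D$ be the $Ct^{(1+\kappa)/2}$-neighbourhood of $[0,tv]$, and let $D'$ be the $R_0$-neighbourhood of $D$. Jensen's inequality and (MON) give
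\begin{equation}\label{eq:jensen}
\int_{D'\times\mathcal M_0}\mathcal D_yZ\,\nu(dy)\ge\Big\langle\mathbf 1_{\{B\subset D\}}\int_0^tg(B_s)\,ds\Big\rangle\ge0 .
\end{equation}

Call a closed unit square \emph{light} if at most $k$ points of $\omega$ lie within distance $R_0+1$ of it. The other squares form a finitely dependent field whose density tends to $0$ as $k\to\infty$. By the Peierls argument, for large fixed $k$ and with probability tending to one, every path from $0$ to distance $t|v|/2$ meets at least $ct$ light squares.

Whenever the path is in a light square, wait until it has moved a distance $1$; then wait for the next visit to a light square and repeat. A path as above completes at least $c_1t$ such trips, and $g\ge c_k$ during each. Under Wiener measure their durations are i.i.d.\ and positive. So the first $c_1t$ trips last less than $c_2t$ in total with probability at most $e^{-C_1t}$, where $C_1\to\infty$ as $c_2\to0$. On $[0,t-1]$ the path measure has density at most $e^{Ct}$ with respect to Wiener measure.

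Together with Lemma~\ref{le:loc}, this shows that \eqref{eq:jensen} has expectation at least $ct$. By \eqref{eq:var} and the Cauchy--Schwarz inequality,
\[
Ct^{2\kappa}\ge\frac{ct^2}{|D'|}\ge ct^{(1-\kappa)/2}.
\]
Hence $\kappa\ge1/5$.

Now let $v\in\Gamma$. Define the \emph{height} of $z=(t,x)$ by
\[
h(z):=b\cdot x-\tfrac12|b|^2t-\ell_v(z)=\nabla\Lambda(v)\cdot\zeta(z).
\]
Here $\partial_th=-v\cdot\nabla\Lambda(v)=\lambda(v)-|b|^2/2>0$. So $h$ decreases at a linear rate along rays with direction near $e_v$, and positive heights lie behind the front. The logarithm of the kernel of \eqref{eq:PAM} is
\[
L(z,z'):=h(z')-h(z)-X(z,z').
\]
In a $(\kappa,T)$-typical medium, \eqref{eq:lnu}, \eqref{eq:typ} and \eqref{eq:det} give, for $1\le t\le T$,
\begin{equation}\label{eq:uh}
h(z)-C(\En(0,z)+T^\kappa\wedge t^\kappa+T^{\kappa/10})\le\ln u(z)\le h(z)+C(t^\kappa+T^{\kappa/10}).
\end{equation}
Taking $T=t$, we obtain $|\mb(t,e_v)-|v|t|\le Ct^\kappa$ w.o.p. Conversely, Lemma~\ref{le:kernel}(c) gives $|\ln u(t,tv)|\le C(1+|\mb(t,e_v)-|v|t|)$. This proves the last assertion. \qed

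\section{Polynomial distance of the fronts of the solutions to PAM and F-KPP}

\subsection{The upper bound}

\begin{proposition}\label{pr:upper}
Let $v\in\Gamma$ be regular and $\kappa\in(\chi(v),9/10]$. In a $(\kappa,t)$-typical medium, $\mb(t,e)-m(t,e)\le Ct^\kappa$ whenever $|e-e_v|\le t^{(\kappa-1)/2}$.
\end{proposition}

\begin{proof}
Let $t_1\in[t/2,t]$, and choose $z=(t_1,x)$ with $x$ on the ray of $e$ and $h(z)=0$. Then $|\zeta(z)|\le Ct^{(1+\kappa)/2}$. Fix a vector $\mathbf n$ with $\nabla\Lambda(v)\cdot\mathbf n=1$. Consider the curve from $0$ to $z$ whose deviation at time $s$ is
\[
\frac s{t_1}\zeta(z)-\min(s,t_1-s)^{(1+\kappa)/2}\,\mathbf n .
\]
Cut it at the times $s_i=(1-\eps_0)^it_1/2$ and $t_1-s_i$, as long as $s_i\ge t^\kappa$. A piece of duration $d$ has energy and cost at most $Cd^\kappa$. So the costs sum to at most $Ct^\kappa$.

Lemma~\ref{le:loc} confines the paths of such a piece to a tube of width $Cd^{(1+\kappa)/2}$. If $\eps_0$ is small, the tubes of the inner pieces lie in $\{h\le0\}$. The two outer tubes lie in $\{h\le Ct^\kappa\}$. All this remains true if the endpoints are moved by bounded amounts. By \eqref{eq:uh}, $u\le e^{Ct^\kappa}$ on the tubes.

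Let $\tilde w\le w$ solve \eqref{eq:KPP} with initial condition $e^{-C_1t^\kappa}w_0$. For large $C_1$ we have $\tilde w\le1/t$ on the tubes, and hence $F(\tilde w)/\tilde w\ge1-C/t$ there. Restrict the Feynman--Kac formula for $\tilde w$ to paths which stay in the tubes and pass within distance $1$ of the cutting points. This gives $w(t_1,\cdot)\ge e^{-C_2t^\kappa}$ on the unit ball around $x$.

Now compare with the constant medium $\ei$. Since $|b|^2<2\,\ei$, the operator $\frac12\Delta-b\cdot\nabla+\ei$ has positive principal Dirichlet eigenvalue on a large ball. So $w$ reaches a fixed positive level near $x$ in time $O(t^\kappa)$. By the spreading theorem of \cite{AW}, $w(t',x)\ge1/2$ for all $t'\ge t_1+C_3t^\kappa$.

Take $t_1=t-C_3t^\kappa$. Then $m(t,e)\ge|x|$, while $\mb(t,e)\le|x|+Ct^\kappa$ by \eqref{eq:uh}.
\end{proof}

\subsection{Scales and chains}\label{se:scales}

Fix a rational $\kappa$ for the moment. By Egorov's theorem and obliqueness, the set of points of $\Gamma_0$ with $\PP(\kappa)$ is, up to zero length, a countable union of sets $\mathcal S$ such that
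\begin{equation}\label{eq:S}
\PP(\kappa)\text{ holds uniformly on }\mathcal S,\qquad|\lambda(v')-\lambda(v'')|\ge c_{\mathcal S}|v'-v''|\quad\text{for }v',v''\in\mathcal S .
\end{equation}
By Proposition~\ref{pr:boot}, almost every $v\in\Gamma_0$ is therefore, for every rational $\kappa>\chi(v)$, a density point of such a set with respect to arc length. We fix such a $v$, a rational $\kappa\in(\chi(v),9/10]$ close to $\chi(v)$, and the set $\mathcal S$.

For a large unit of time $U$, put
\begin{gather*}
Q:=U^\kappa,\qquad W:=U^{(1+\kappa)/2},\qquad\tau:=U^{19/20},\\
K:=U^{2(\kappa-\chi(v))},\qquad n:=\lceil K^{220}\rceil,\qquad N:=n^{800}.
\end{gather*}
We take $\kappa$ so close to $\chi(v)$ that $N\le U^{10^{-6}}$. The symbol $o_*$ denotes a quantity which is $O(U^{-1/300})$, and so smaller than every power of $1/N$ that appears below. For example, $N^3Q=o_*W$. By the definition of $\chi(v)$, there are arbitrarily large $U$ with
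\begin{equation}\label{eq:goodU}
\E|X(U,0)|\ge12Q/K .
\end{equation}
We consider only such $U$. From now on \emph{typical} means $(\kappa,U^2)$-typical. We measure distances in space-time by
\[
d(z,z'):=\max\big(|t-t'|/U,\ |\zeta(z)-\zeta(z')|/W\big).
\]

\begin{lemma}\label{le:anti}
For fixed $C_1$ and all $|\zeta|\le C_1W$, we have $\p\big(X(U,\zeta)\ge K^{-21}Q\big)\ge K^{-21}$.
\end{lemma}

\begin{proof}
We have $X(U,\zeta)\le CQ$ in a typical medium, and $|X(U,\zeta)|\le CU$ always. If $|\zeta|\ge K^{-10}W$, then $\E X(U,\zeta)\ge cK^{-20}Q$ by \eqref{eq:mean}, and the claim follows.

For $\zeta=0$, \eqref{eq:mean} and \eqref{eq:goodU} give $\E X(U,0)_+\ge5Q/K$. Since $X(U,0)\le Q$ in a typical medium, $\p(X(U,0)\ge2Q/K)\ge2/K$. If $|\zeta|\le K^{-10}W$, Lemma~\ref{le:cont} and $\kappa\ge1/5$ give $|X(U,\zeta)-X(U,0)|\le CQ/K^2$ in a typical medium.
\end{proof}

A pair is \emph{moderate} if its points are within $d$-distance $N^2$ of $0$, its duration lies in $[N^{-5}U,2NU]$, and its energy is at most $N^2Q$. A \emph{chain} is a sequence of space-time points with time steps in $[\tau,2\tau]$. Its \emph{cost} is the sum of the costs of its steps. Its \emph{excess} is its cost minus the cost of the pair of its endpoints.

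In a typical medium, consider a chain of excess at most $Q$ joining a pair of duration at most $2NU$ and energy $\En\le N^3Q$. It has at most $2NU^{1/20}$ steps. By \eqref{eq:typ}, their energies sum to at most $CN^3Q+CNU^{1/20}\tau^\kappa=o(\tau)$. So all speeds are bounded, and the errors in Lemma~\ref{le:split} add up to $o_*Q$. This yields three facts, which we use freely.
\begin{itemize}
\item Every such pair of duration at least $\tau$ is joined by a chain of excess $o_*Q$, obtained by splitting.
\item Every piece of such a chain has excess at least $-o_*Q$, and at most the excess of the chain plus $o_*Q$. Every point of the chain is optimal up to the same amount.
\item Any two points of the chain form a pair of energy at most $C(\En+NQ)$. In particular, the heights of consecutive points differ by $o_*W$.
\end{itemize}

An \emph{$\eta$-lower chain} for $(z,z')$ is a chain from $z$ to $z'$ of excess at most $\eta Q$ on which $h\le h(z)+\eta W$. An \emph{$\eta$-upper chain} is defined with $h\ge h(z)-\eta W$ instead.

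\begin{lemma}\label{le:transfer}
There is $C_0$ such that the following holds in a typical medium for $\eta\in[N^{-8},N^{-6}]$. Suppose that corresponding endpoints of two moderate pairs are within $d$-distance $N^{-40}$. If one pair has an $\eta$-lower chain, then the other has a $C_0\eta$-lower chain. The same holds for upper chains.
\end{lemma}

\begin{proof}
Call the pairs $(z,z')$ and $(\tilde z,\tilde z')$, and let $s=N^{-40}U$. Then $s^\kappa\le\eta Q$, and by Lemma~\ref{le:cont} the costs of the two pairs differ by at most $C\eta Q$.

Let $y$ be the first point of the given chain at time at least $3s$ after $z$. By Lemma~\ref{le:mod}, $(z,y)$ has energy at most $C\eta Q$, and hence so does $(\tilde z,y)$. Replace the piece before $y$ by a chain from $\tilde z$ to $y$ of excess $o_*Q$. This raises the cost by at most $C\eta Q$. By \eqref{eq:typ}, the deviations of the new points are within $C\sqrt{s\eta Q}\le\eta W$ of $\zeta(\tilde z)$. Do the same at the other end.
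\end{proof}

The following statement about the linear equation is the core of the lower bound.

\begin{proposition}\label{pr:key}
There is a deterministic point $z_*=(t_*,x_*)$ with $h(z_*)=0$, $t_*\in[N^{-4}U/2,\,3NU/2]$ and $\En(0,z_*)\le CNQ$, such that
\[
\p\big((0,z_*)\text{ has no }N^{-7}\text{-lower chain}\big)\ge N^{-210}.
\]
\end{proposition}

We prove it by contradiction in the next two subsections.

\subsection{Flat chains}

Call a chain starting at $0$ \emph{flat} if its excess is at most $CN^{-2}Q$ and $|h|\le2W/N$ on it.

\begin{lemma}\label{le:flat}
Suppose that Proposition~\ref{pr:key} fails for $U$. Then, with probability at least $1/2$, every point $z$ with time $NU$, energy $\En(0,z)\le NQ$ and height $|h(z)|\le N^2Q$ is reached from $0$ by a flat chain.
\end{lemma}

\begin{proof}
The kernel $p$ is symmetric. So the reflection $z\mapsto z_*-z$, together with $\xi\mapsto\xi(x_*-\cdot)$, preserves costs and exchanges lower and upper chains for $(0,z_*)$. By (SYM) and stationarity, every translate of a pair $(0,z_*)$ as in Proposition~\ref{pr:key} has both an $N^{-7}$-lower and an $N^{-7}$-upper chain, except with probability $2N^{-210}$.

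Apply this to an $N^{-40}$-net of such pairs. The pairs have five parameters, so $CN^{205}$ of them suffice. By Lemma~\ref{le:transfer}, with probability at least $1/2$ the medium is typical and the following holds.
\begin{quote}
$(*)$ Let $(y,y')$ lie within $d$-distance $CN$ of $0$, with duration in $[N^{-4}U,NU]$, energy at most $CNQ$ and $h(y)-h(y')=o_*W$. Then it has a $C_0N^{-7}$-lower and a $C_0N^{-7}$-upper chain.
\end{quote}
Along any chain from $0$ to $z$ of excess at most $Q$, the height changes within time $N^{-4}U$ by at most
\begin{equation}\label{eq:slow}
C\sqrt{N^{-4}U\cdot NQ}\le W/(4N).
\end{equation}

Start with an upper chain for $(0,z)$ given by $(*)$, and declare all of it active. If no point of the active piece has height above $W/N$, stop. Otherwise let $y$ and $y'$ be the first and last such points. Both have height $W/N+o_*W$. If they are less than $N^{-4}U$ apart in time, stop; by \eqref{eq:slow}, $|h|\le2W/N$ between them. If not, use $(*)$ to replace the piece between them by a lower chain, which becomes the active piece. Now $|h|\le2W/N$ outside the active piece and $h\le2W/N$ on it. Continue with the signs reversed, using the level $-W/N$ and an upper chain, and keep alternating.

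By \eqref{eq:slow}, each active piece starts at least $N^{-4}U$ later than the previous one. So we stop after at most $N^5$ replacements, with $|h|\le2W/N$ everywhere. Each replacement raises the excess by at most $(C_0N^{-7}+o_*)Q$. Hence the excess stays below $CN^{-2}Q$ throughout.
\end{proof}

\subsection{Disjoint crossings and proof of Proposition~\ref{pr:key}}

Put $M:=n^9$ and $\sigma:=(NU)^{(\kappa-1)/2}$. Since $v$ is a density point of $\mathcal S$, there are $v_1,\dots,v_M\in\mathcal S$ within distance $4M^2\sigma$ of $v$ and at mutual distance at least $M\sigma$. By \eqref{eq:S}, the numbers $\lambda_j:=\lambda(v_j)$ satisfy
\begin{equation}\label{eq:sep}
|\lambda_j-\lambda_k|\ge cM\sigma\qquad(j\ne k).
\end{equation}
This is where obliqueness enters. Let $z_j:=(NU,NUv_j)$. Since $\Lambda(v_j)=\Lambda(v)=0$, Taylor expansion at $v$ gives
\begin{equation}\label{eq:zj}
|h(z_j)|+\En(0,z_j)\le CM^4N^\kappa Q\le NQ .
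\end{equation}

We claim that w.o.p., for all $j$,
\begin{equation}\label{eq:pin}
|A(0,z_j+r)-A(0,z_j)+\lambda_jr|\le C\sigma|r|\qquad\text{for }|r|\le W_N:=(NU)^{(1+\kappa)/2}.
\end{equation}
Indeed, let $f(r)=X_{v_j}(0,z_j+r)$. By \eqref{eq:S}, w.o.p.\ $f(0)\le2\sigma W_N$ and $f\ge-3\sigma W_N$ on $[-2W_N,2W_N]$. By Lemma~\ref{le:kernel}(b), $f''\le C\sigma/W_N$ there. Taylor's formula at $0$ gives $|f'(0)|\le C\sigma$, and hence $|f|\le C\sigma W_N$. Taylor's formula at $r$ then gives $|f'(r)|\le C\sigma$ for $|r|\le W_N$, which proves \eqref{eq:pin}.

Let $\varrho:=WU^{-1/50}$. For a chain $\gamma$, let $D(\gamma)\subset\R^2$ be the $\varrho$-neighbourhood of the union of the segments $[x,x+2\tau v]$, taken over the points $(t,x)$ of $\gamma$ with $t\in[nU,2nU]$.

\begin{lemma}\label{le:disjoint}
Assume that the medium is typical and that \eqref{eq:pin} holds. If $\gamma_j$ and $\gamma_k$ are flat chains to $z_j$ and $z_k$, with $j\ne k$, then $D(\gamma_j)$ and $D(\gamma_k)$ are at distance at least $\varrho$.
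\end{lemma}

\begin{proof}
Suppose not. Then there are points $y=(t,x)$ and $y'=(t',x)$, with the same $x$ and with times of order $nU$, within $d$-distance $3U^{-1/50}$ of $\gamma_j$ and $\gamma_k$ respectively. Their heights are at most $3W/N$ in absolute value. Since $\partial_th>0$, we have $|t-t'|\le r_0:=C_1W/N$. Note that $\sigma r_0\ge cN^{-3/2}Q$.

By Lemma~\ref{le:cont}, $y$ is $CN^{-2}Q$-optimal for $(0,z_j)$. The medium does not depend on time, so the triangle inequality gives
\[
A(0,z_j+r)\le A(0,y+r)+A(y,z_j)+C .
\]
Combining these two facts with \eqref{eq:pin}, we get
\[
f(r):=A(0,y+r)-A(0,y)+\lambda_jr\ge-C\sigma r_0\qquad\text{for }|r|\le2r_0 .
\]
By Lemma~\ref{le:kernel}(b), $f(r)+f(-r)\le Cr_0^2/U\le C\sigma r_0$. Hence $|f|\le C\sigma r_0$ on this range.

Thus, on $[t-2r_0,t+2r_0]$, the function $s\mapsto A(0,(s,x))$ is within $C\sigma r_0$ of an affine function of slope $-\lambda_j$. The same holds on $[t'-2r_0,t'+2r_0]$ with slope $-\lambda_k$. The two intervals overlap in length at least $3r_0$. So $|\lambda_j-\lambda_k|\le C\sigma$, contradicting \eqref{eq:sep}.
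\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Suppose that it fails. By Lemma~\ref{le:flat} and \eqref{eq:zj}, with probability at least $1/3$ the medium is typical, \eqref{eq:pin} holds, and each $z_j$ is reached by a flat chain $\gamma_j$. We work on this event.

By Lemma~\ref{le:mod} and \eqref{eq:zj}, a point $y$ of $\gamma_j$ with time in $[nU,2nU]$ satisfies
\[
\En(0,y)\le C\big((n/N)^\beta M^4N^\kappa+n^\kappa\big)Q\le Cn^\kappa Q .
\]
In particular $|\zeta(y)|\le nW$. Cut $\gamma_j$ at its first points with time at least $iU$, for $n\le i<2n$. By \eqref{eq:typ}, the $n-1$ blocks obtained have total cost at most $Cn^\kappa Q$. So one of them, say from $y_j$ to $y_j'$, has cost at most $Cn^{\kappa-1}Q\le CK^{-22}Q$. By \eqref{eq:typ} again, $\En(y_j,y_j')\le CQ$.

By Lemma~\ref{le:loc}, restricting a step of this block to $D(\gamma_j)$ raises its cost by at most $\ln2$. By \eqref{eq:harnack}, two restricted steps can be joined at bounded cost if two units of time are added. Hence, for some $r_j\in[0,CU^{1/20}]$,
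\begin{equation}\label{eq:cert}
X^{D(\gamma_j)}(y_j,y_j'+r_j)\le K^{-21}Q/2 .
\end{equation}

Round $(y_j,y_j')$ to a pair $(\hat y,\hat y')$ with times $iU$ and $(i+1)U$ and with deviations in $(W/n)\Z^2$. There are at most $Cn^7$ possible results. Since $M=n^9$, at least $n$ indices $j$ give the same one.

Let $D_0$ be the ball of radius $U^2$. For a fixed rounded pair, let $\mathcal B$ be the event that $X^{D_0}(y,y')\le K^{-21}Q/2$ for some $y,y'$ within $d$-distance $2/n$ of $\hat y,\hat y'$. In a typical medium, Lemma~\ref{le:cont} shows that $\mathcal B$ implies $X(\hat y,\hat y')<K^{-21}Q$. So Lemma~\ref{le:anti} gives $\p(\mathcal B)\le1-K^{-21}/2$.

By \eqref{eq:cert} and (LOC), the unit squares within distance $R_0$ of $D(\gamma_j)$ certify $\mathcal B$. By Lemma~\ref{le:disjoint}, these sets of squares are disjoint for different $j$. Therefore \eqref{eq:BKR} yields
\[
\tfrac13\le Cn^7\big(1-K^{-21}/2\big)^n .
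\]
This is false for large $U$, since $n\ge K^{220}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:exp} and \ref{th:as}}

Let $z_*$ be as in Proposition~\ref{pr:key}, and put $e_*:=x_*/|x_*|$. The next lemma turns the absence of lower chains into a delay of the non-linear front.

\begin{lemma}\label{le:delay}
Let $\eta=N^{-8}$. Assume that the medium is typical and that no pair $(0,z)$ with $d(z,z_*)\le N^{-40}$ has an $\eta$-lower chain. Then $\mb(t_*,e_*)-m(t_*,e_*)\ge c\eta Q$.
\end{lemma}

\begin{proof}
Put $z(r)=(t_*,x_*+re_*)$. Let $r_1$ be the largest $r$ with $\ln u(z(r))=\eta Q/3$. By \eqref{eq:uh}, $|r_1|\le N^2Q$, and $w\le u<1/2$ at $z(r)$ for $r\ge N^2Q$. By Lemma~\ref{le:kernel}(c), $\mb(t_*,e_*)\ge|x_*|+r_1+c\eta Q$. So it suffices to show that $w(z)<1/2$ for $z=z(r)$ with $r\in[r_1,N^2Q]$.

Suppose that $w(z)\ge1/2$. Cut $[0,t_*]$ into $k$ steps of length in $[\tau,2\tau]$, and construct a chain backwards from $y_k=z$. Since $F(w)\le w$, the value $w(y_i)$ is at most the integral of $e^{L(\cdot,y_i)}w$ over the preceding time level. Inductively $\ln w(y_i)\ge-CNU$, so points further than $U^2$ from $y_i$ contribute negligibly. Hence for $i\ge2$ there is $y_{i-1}$ with
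\[
\ln w(y_i)\le L(y_{i-1},y_i)+\ln w(y_{i-1})+C\ln U .
\]
Put $y_0=0$. The square of the speed of $(0,y_1)$ is at most $CNU/\tau$, so $w\le u$ and \eqref{eq:lnu} give $\ln w(y_1)\le L(0,y_1)+o_*Q$. Summing, and using $w\le1$, we obtain
\begin{equation}\label{eq:partial}
\sum_{j=i+1}^kL(y_{j-1},y_j)\ge-o_*Q\qquad\text{for all }0\le i<k .
\end{equation}

Since $L(0,z)\le\eta Q/3+C$, the case $i=0$ shows that the chain has excess at most $\eta Q$. Its pieces then have cost at least $-CNQ$. So \eqref{eq:partial} gives $h(y_i)\le h(z)+CNQ\le\eta W$ for every $i$. We have found an $\eta$-lower chain for $(0,z)$, although $d(z,z_*)=o_*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
The upper bound follows from Proposition~\ref{pr:upper} with $\kappa=\chi+2\eps$, together with Lemma~\ref{le:typ}, Proposition~\ref{pr:boot} and $\mb\le Ct$.

For the lower bound, combine Proposition~\ref{pr:key} with Lemmas~\ref{le:transfer} and \ref{le:delay}. For arbitrarily large $U$ they give
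\[
\E\big[\mb(t_*,e_*)-m(t_*,e_*)\big]\ge cN^{-218}U^\kappa,
\]
where $N^{-5}U\le t_*\le2NU$ and $|e_*-e_v|\le N^{7}U^{(\kappa-1)/2}$. Since $N=U^{O(\kappa-\chi)}$, the claim follows by letting $\kappa\downarrow\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:as}]
We first localize the event of Proposition~\ref{pr:key} in a thin cone. Let
\[
z_0:=N^{-40}U\,(1,v),\qquad D:=\big\{x:|x|>N^{-41}U,\ \big|x/|x|-e_v\big|<U^{-1/30}\big\}.
\]
Let $\mathcal L$ be the event that $(z_0,z_*)$ has no $N^{-15/2}$-lower chain when all costs are computed with $X^D$. It depends only on the Poisson points in the cone over the arc of radius $2U^{-1/30}$ around $e_v$.

The set $D$ contains the positions of all points with time at least $N^{-40}U$ and deviation at most $N^3W$. So in a typical medium Lemma~\ref{le:loc} gives $X\le X^D\le X+\ln2$ for $(z_0,z_*)$, and also for each step of any chain of excess at most $Q$ joining this pair. We apply Lemma~\ref{le:transfer} twice. In a typical medium, the event of Proposition~\ref{pr:key} implies $\mathcal L$, and $\mathcal L$ implies the hypothesis of Lemma~\ref{le:delay}.

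Let $\chi'<\operatorname{ess\,sup}_{\Gamma_0}\chi$. Consider the points $v$ as in Section~\ref{se:scales} with $\chi(v)>\chi'$. Their directions form a set of positive measure. For each of them choose $\kappa$ close enough to $\chi(v)$. Then there are arbitrarily large $U$ for which
\begin{itemize}
\item $\p(\mathcal L)\ge U^{-1/40}$, and the medium is atypical with probability at most $U^{-2}$;
\item on $\mathcal L$, in a typical medium, $\mb(t_*,e_*)-m(t_*,e_*)\ge t_*^{\chi'}$ and $t_*\ge\sqrt U$.
\end{itemize}
For every $U_0$, the corresponding arcs with $U\ge U_0$ form a Vitali cover of these directions. Select finitely many disjoint ones with $c\le\sum_iU_i^{-1/30}\le C$, where $c$ and $C$ do not depend on $U_0$. The events $\mathcal L_i$ are independent, and
\[
\sum_i\p(\mathcal L_i)\ge cU_0^{1/120},\qquad\sum_iU_i^{-2}\le C/U_0 .
\]
So, with probability tending to one as $U_0\to\infty$, there are $t\ge\sqrt{U_0}$ and $e$ with $\mb(t,e)-m(t,e)\ge t^{\chi'}$. This proves the first inequality. The second is part of Theorem~\ref{th:lin}.
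\end{proof}

\subsection{Remarks on (ANI) and proof of Proposition~\ref{pr:ani}}

We first express curvature and obliqueness through $a(\lambda,\phi):=\alpha_\lambda(e_\phi)$, where $e_\phi=(\cos\phi,\sin\phi)$. Subscripts of $a$ denote derivatives.

\begin{lemma}\label{le:crit}
Suppose that $a$ has a second order Taylor expansion at $(\lambda,\phi)$, with $a+a_{\phi\phi}>0$. Then $v=e_\phi/a_\lambda$ is curved, $\nabla I(v)=ae_\phi+a_\phi e_\phi^\perp$, and $H(v)v$ is a positive multiple of $a_\lambda e_\phi+a_{\lambda\phi}e_\phi^\perp$. A set of such $(\lambda,\phi)$ of positive measure gives a set of velocities of positive measure.
\end{lemma}

\begin{proof}
We have $a_\lambda>0$, and $a_{\lambda\lambda}\le-a_\lambda/(2\lambda)<0$ by Lemma~\ref{le:kernel}(d). So the supremum in \eqref{eq:I} for $v$ is attained at $\lambda$ and is non-degenerate. Maximizing the Taylor expansion gives $\nabla I=\nabla_v\alpha$ and
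\[
H(v)=\nabla_v^2\alpha+\frac{\nabla_v\partial_\lambda\alpha\otimes\nabla_v\partial_\lambda\alpha}{|\partial_\lambda^2\alpha|}.
\]
The first matrix is non-negative with kernel $\R v$, and $v\cdot\nabla_v\partial_\lambda\alpha=1$. This gives the first assertions. For fixed $\phi$, the speed $1/a_\lambda$ is monotone in $\lambda$ and has positive derivative at the points in question. The last assertion follows by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ani}(a)]
Here $I$ is radial. Put $d=\es-\ei$, which is positive by (MON). By \eqref{eq:Ibd}, $\Gamma$ lies between the circles around $b$ of radii $\sqrt{2\,\ei}$ and $\sqrt{2\,\es}$. So the speeds $|v|$, $v\in\Gamma$, fill an interval $J$ of length at least $2|b|-\sqrt{2d}>\sqrt{8d}$. By \eqref{eq:Ibd} again, $I$ is not affine on an interval of this length.

Hence the maximizer in \eqref{eq:I} is not constant on $J$, and there is an interval of values $\lambda$ whose speeds $1/a_\lambda$ lie in $J$. Lemma~\ref{le:crit} applies to almost all of them. Regularity is rotation invariant, so the regular speeds in $J$ have positive measure. Thus the regular points of $\Gamma$ have positive length. Both $H(v)v$ and $\nabla I(v)$ are parallel to $v$. So all these points are oblique, except possibly the two which are parallel to $b$.
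\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ani}(b)]
We use long favourable sticks whose strength depends on their orientation.

\emph{Step 1: the media.} Let $R$ be large. Take a Poisson process of segments $S_i$ of length $R^{10}$, with centres $x_i$ of intensity $R^{-14}$ and uniform orientations $\phi_i$. Let $V_i$ be the set of points at distance less than $R$ from $S_i$ and more than $R^3$ from all other segments. For $q\in\R^2$ with $|q|\le1/4$, put
\[
\xi^q(x):=\sum_i\min\big(1,\operatorname{dist}(x,V_i^c)\big)\,(1+q\cdot e_{2\phi_i})+\xi^\circ(x)/R,
\]
where $\xi^\circ$ is an independent copy of \eqref{eq:example}. Then $0\le\xi^q\le2$, and $\xi^q+c$ satisfies the standing assumptions with $b=0$ for every constant $c>0$.

Let $\Phi(\lambda,q)$ be the value of $\alpha_\lambda((1,0))$ in the medium $\xi^q$. It is concave by H\"older's inequality. Rotating the medium shows that, for $\xi^q$,
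\begin{equation}\label{eq:rot}
a(\lambda,\phi)=\Phi(\lambda,\mathrm{Rot}_{-2\phi}\,q).
\end{equation}

\emph{Step 2: as $R\to\infty$, $\Phi(\lambda,q)\to s:=\sqrt{2(\lambda-1-q_1)}$ for $\lambda>2$.} Let $x=(R^{10},0)$. The number of segments with centre within $R^9$ of $x/2$ and $|\phi_i|\le1/R$ is Poisson with mean of order $R^3$. A given point is within $2R^3$ of some segment with probability $O(1/R)$. By Mecke's formula and Markov's inequality, with probability tending to one, one of these segments is at distance more than $2R^3$ from all others, except on a fraction $R^{-1/2}$ of its length.

Let $t=|x|/s$. With probability $e^{-o(|x|)}$, the Brownian bridge from $0$ to $(t,x)$ stays within $R/2$ of the polygonal path through this segment, traversed at constant speed. Together with Lemma~\ref{le:kernel}(a) on the remaining event, this gives $\E A(0,(t,x))+\lambda t\le(s+o(1))|x|$. The constant in \eqref{eq:subadd} does not depend on $R$, so $\limsup\Phi\le s$.

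For the lower bound, note that $2(\lambda-1-q\cdot e_{2\phi})$ is a positive definite quadratic form in $e_\phi$. So there is $y\in\R^2$ with $y_1=s$ and $(y\cdot e_\phi)^2\le2(\lambda-1-q\cdot e_{2\phi})$ for all $\phi$. In particular $|y|^2\le2\lambda$. Let $n_i$ be a unit normal of $S_i$, and put
\[
f(x):=y\cdot x-\sum_i\psi_i(x)\,(y\cdot n_i)\,R\,\vartheta\big(n_i\cdot(x-x_i)/R\big).
\]
Here $\vartheta$ is a fixed smooth function with $\vartheta(r)=r$ on $[-1,1]$ and with $\vartheta'\in[0,1]$ compactly supported. The cutoff $\psi_i\in[0,1]$ equals $1$ on $V_i$, is supported within distance $R^2$ of $V_i$, and has $|\nabla\psi_i|+|\Delta\psi_i|\le CR^{-2}$. These supports are disjoint.

On $V_i$ we have $|\nabla f|=|y\cdot e_{\phi_i}|$. Outside the sets $V_i$ we have $|\nabla f|\le|y|+C/R$ and $\xi^q\le1/R$. Everywhere $|\Delta f|\le C/R$. Hence
\[
(\tfrac12\Delta+\xi^q)e^{-f}\le(\lambda+C/R)e^{-f}.
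\]
Since $f(x)-y\cdot x$ is bounded, optional stopping at the unit ball gives $\Phi(\lambda+C/R,q)\ge y_1=s$. This completes Step 2.

\emph{Step 3: second derivatives.} Fix a small $q_0>0$ and consider the box
\[
\{(\lambda,q):3<\lambda<4,\ |q_1|<q_0<q_2<2q_0\}.
\]
By concavity, the supergradients of $\Phi$ converge uniformly on it to the gradient of the limit. The limit is constant in the directions $\partial_{q_2}$ and $\partial_{q_1}+\partial_\lambda$. So the integrals over the box of the absolute second derivatives of $\Phi$ in these two directions tend to $0$. The average of $|\Phi_{\lambda\lambda}|$ is bounded by an absolute constant.

Use Alexandrov's theorem and Markov's inequality. For large $R$ there is a subset of the box, of positive measure, on which $\Phi$ has a second order expansion, $|\Phi_{\lambda\lambda}|\le C$, and the two second derivatives above are $o(1)$. The Hessian is semidefinite, so it maps these two directions to vectors of size $o(1)$. At such a point and at $\phi=0$, \eqref{eq:rot} gives
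\[
a_\phi=-2q_2\Phi_\lambda+o(1),\qquad a_{\lambda\phi}=-2q_2\Phi_{\lambda\lambda}+o(1),\qquad|a_{\phi\phi}|\le Cq_0 .
\]
For small $q_0$ and large $R$ we conclude that $a+a_{\phi\phi}>0$ and
\[
aa_{\lambda\phi}-a_\phi a_\lambda=2q_2\big(\Phi_\lambda^2-\Phi\Phi_{\lambda\lambda}\big)+o(1)>0 .
\]
At the velocity of Lemma~\ref{le:crit} we also have $I(v)=a/a_\lambda-\lambda=\lambda-2-2q_1+o(1)>0$.

By \eqref{eq:rot} and Fubini's theorem in polar coordinates, there is one $q$ for which these properties hold on a set of $(\lambda,\phi)$ of positive measure. By Lemma~\ref{le:crit}, the regular $v$ with $I(v)>0$ and with $H(v)v$, $\nabla I(v)$ linearly independent then have positive measure. By the coarea formula they have positive length on some level curve $\{I=c\}$ with $c>0$. This curve is $\Gamma$ for the medium $\xi^q+c$ and $b=0$.
\end{proof}

\appendix
\section{Appendix: properties of the heat kernel}

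\begin{proof}[Proof of Lemma~\ref{le:kernel}]
Part (a) follows from the Feynman--Kac formula and the bounds on $\xi$.

For (b), expand the exponential in that formula and rescale the time increments to the unit simplex $\Sigma_k$. With $x_0=x$ and $x_{k+1}=x'$,
\[
p(t,x,x')=\sum_{k\ge0}t^k\int_{\Sigma_k}ds\int_{(\R^2)^k}\prod_{i=0}^k\frac{e^{-|x_{i+1}-x_i|^2/(2ts_i)}}{2\pi ts_i}\prod_{i=1}^k\xi(x_i)\,dx_i .
\]
In two dimensions the powers of $t$ cancel, except for one factor $1/t$. Since $\xi\ge0$, there is a positive measure $\mu$ on $[0,\infty)$, not depending on $t$, such that
\begin{equation}\label{eq:laplace}
t\,p(t,x,x')=\int e^{-y/t}\,\mu(dy).
\end{equation}
So $f(1/t):=\ln(tp)$ defines a convex non-increasing function $f$. By (a),
\[
0\le-f'(1/t)\le2t\big(f(1/(2t))-f(1/t)\big)\le Ct^2(1+\mathsf s^2).
\]
Now (b) follows from $\partial_t\ln(tp)=-f'(1/t)/t^2$ and $\partial_t^2\ln(tp)\ge2f'(1/t)/t^3$.

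Part (c) follows from (b), \eqref{eq:harnack} and the symmetry of $p$. The first claim in (d) holds because $tp$ increases in $t$. Finally, \eqref{eq:laplace} and a change of variables give
\[
G_\lambda(x,x')=\int\mu(dy)\int_0^\infty e^{-\sqrt\lambda\,(s+y/s)}\,\frac{ds}s .
\]
So $\ln G_\lambda$ is convex in $\sqrt\lambda$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:split}]
For (a), restrict the Chapman--Kolmogorov integral to the unit ball around the position of $y$ and use Lemma~\ref{le:kernel}(c). For (b), Lemma~\ref{le:kernel}(a) shows that a ball of radius $Ct$ carries at least half of that integral. Take a point of this ball at which the integrand is at least its average.
\end{proof}

\end{document}
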